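\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\con}{\mathscr{C}}
\newcommand{\fcon}{\mathscr{FC}_b^\infty(X)}
\newcommand{\HS}{\mathcal{H}_2}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tl}{\widetilde}

\begin{document}

\title[Sharp $L^p$ regularity for weighted elliptic problems]{Sharp $L^p$ regularity of second derivatives for elliptic equations in Banach spaces with a log-concave weighted Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


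\begin{abstract}
Let $\mu$ be a non-degenerate centered Gaussian measure on a separable Banach space, and let $\nu=e^{-U}\mu$ with $U$ convex. Cappa and Ferrari proved that the solution of $\lambda u-L_\nu u=f$ lies in $W^{2,2}(\nu)$ if $f\in L^2(\nu)$ and $U$ is continuous and belongs to $W^{1,t}(\mu)$ for some $t>3$. We determine the integrability of the Hessian for data in $L^p(\nu)$, $p>2$. For every lower semicontinuous convex $U$ we prove
\[\int\rho^{p-2}\norm{\nabla_H^2u}_{\HS}^p\,d\nu\le C_p\int|f|^p\,d\nu,\qquad 2\le p<\infty,\]
where $\rho(x)$ is the scale at which $U$ oscillates by $1$ near $x$, and $C_p$ depends only on $p$. If $U$ is continuous and belongs to $L^t(\mu)$ for some $t>0$, then $u\in W^{2,q}(\nu)$ for every $q<p(t+2)/(p+t)$. The power $p-2$ and this range of $q$, including the strict inequality, are optimal in every infinite dimensional space, even for $U\in W^{1,t}(\mu)$.
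\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a non-degenerate centered Gaussian measure on a separable Banach space $X$. Its Cameron--Martin space is $H$, and $B_H$ is the closed unit ball of $H$. Given a convex function $U$ and $\lambda>0$, we put $\nu=e^{-U}\mu$ and consider the equation
\begin{equation}\label{eq}
\lambda u-L_\nu u=f,
\end{equation}
where $L_\nu$ is the generator of the form $\int\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu$. For $f\in L^2(X,\nu)$, the \emph{weak solution} is the unique $u\in W^{1,2}(X,\nu)$ such that
\begin{equation}\label{weak}
\lambda\int_Xu\varphi\,d\nu+\int_X\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu=\int_Xf\varphi\,d\nu,\qquad\varphi\in\fcon.
\end{equation}

Cappa and Ferrari \cite[Theorem 1.2]{CF16} assumed that $U$ is convex, continuous and in $W^{1,t}(X,\mu)$ for some $t>3$. They showed that $u\in W^{2,2}(X,\nu)$, with $\norm{\nabla_H^2u}_{L^2}\le\sqrt2\norm f_{L^2}$. The case of a Hilbert space had been treated by Da Prato and Lunardi \cite{DPL14}. The $L^2$ theory was later extended to convex subsets in \cite{CF18,ACF}, and an abstract $L^2$ Hessian estimate with constant $1$ holds on spaces of non-negative curvature \cite{Gig18}.

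Less is known for $p\ne2$. If $U=0$, Meyer's inequalities \cite{Mey84} give $W^{2,p}$ regularity for $1<p<\infty$; see \cite{CCLZ} for a recent endpoint at $p=1$. In $\R^n$, $W^{2,p}$ regularity is known for smooth potentials under growth conditions on their derivatives \cite{MPRS}. Convexity alone cannot be expected to suffice when $p>2$. Indeed, a steep convex potential imitates a Neumann condition on a convex domain, where second derivatives are in $L^p$ for $1<p\le2$ \cite{AJ94}, while corners destroy this property for $p>2$ \cite{Gri85}. We know of no earlier result that describes what remains true for $p>2$ and a general convex weight. This paper gives such a description.

\begin{hyp}\label{hyp}
$U:X\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $\mu(U<+\infty)>0$.
\end{hyp}

The \emph{critical radius} of $U$ at $x$ is
\[\rho(x)=\rho_U(x):=\sup\Big\{r\in(0,1]\ \Big|\ U\text{ is finite on }x+rB_H\text{ and }\operatorname*{osc}_{x+rB_H}U\le1\Big\},\]
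with $\sup\emptyset=0$. If $U$ is continuous and real valued, then $\rho>0$ everywhere. Our first result needs no differentiability or integrability of $U$.

\begin{thm}\label{A}
Assume Hypothesis \ref{hyp}. Let $\lambda>0$, $2\le p<\infty$ and $f\in L^p(X,\nu)$. The weak solution $u$ of \eqref{eq} belongs to $W^{2,2}(X,\nu)$, and
\begin{gather}
\lambda\norm u_{L^p(X,\nu)}+\norm{\nabla_Hu}_{L^p(X,\nu;H)}\le C_p\norm f_{L^p(X,\nu)},\label{A1}\\
\int_X\rho^{p-2}\norm{\nabla_H^2u}_{\HS}^p\,d\nu\le C_p\int_X|f|^p\,d\nu.\label{A2}
\end{gather}
The constant $C_p$ depends only on $p$. For $p=2$ the weight $\rho^{p-2}$ is understood to be $1$, and \eqref{A2} holds with constant $1$.
\end{thm}

The case $p=2$ contains the Hessian estimate of \cite{CF16} and comes from the usual Bochner identity. The new content is the case $p>2$. It leads to the following unweighted result, where
\[q_*(p,t):=\frac{p(t+2)}{p+t}\quad(2<p<\infty),\qquad q_*(\infty,t):=t+2.\]

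\begin{thm}\label{B}
Let $U:X\to\R$ be convex and continuous, with $\int_X|U|^t\,d\mu<\infty$ for some $t>0$. Let $\lambda>0$, $2<p\le\infty$ and $1\le q<q_*(p,t)$. For every $f\in L^p(X,\nu)$ the weak solution of \eqref{eq} belongs to $W^{2,q}(X,\nu)$, and
\[\norm u_{W^{2,q}(X,\nu)}\le C\norm f_{L^p(X,\nu)}\]
with $C$ independent of $f$.
\end{thm}

Note that $2<q_*<p$. For instance, under the assumptions of \cite{CF16} bounded data give $u\in W^{2,5}(X,\nu)$. Treating $\gen{\nabla_HU,\nabla_Hu}_H$ as a perturbation suggests the exponent $t$ for bounded data. Theorem \ref{B} goes beyond it by $2$, and uses no assumption on $\nabla_HU$. Neither theorem can be improved, even within the class of weights of \cite{CF16}.

\begin{thm}\label{C}
Let $X$ be infinite dimensional and let $t>0$. There is a convex and continuous $U:X\to\R$, with $\int_X|U|^t\,d\mu<\infty$ and with $U\in W^{1,t}(X,\mu)$ if $t\ge1$, such that the following holds for every $\lambda>0$.
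\begin{enumerate}
\item[(i)] For every $2<p\le\infty$ there is $f\in L^p(X,\nu)$ whose weak solution satisfies $\nabla_H^2u\notin L^{q_*(p,t)}(X,\nu;\HS)$.
\item[(ii)] For every $2<p<\infty$ and $\beta<p-2$ there is $f\in L^p(X,\nu)$ whose weak solution satisfies $\int_X\rho^\beta\norm{\nabla_H^2u}_{\HS}^p\,d\nu=\infty$.
\end{enumerate}
\end{thm}

Several of our tools have precedents. Finite dimensional reduction combined with Moreau--Yosida approximation is the scheme of \cite{DPL14,CF16}. The critical radius is modelled on the one used by Shen for Schr\"odinger operators \cite{She95}. Smooth maxima were used to glue convex approximations by Azagra \cite{Aza13}. Ehrhard's inequality has often been applied to sublevel sets of convex functions, for example in \cite{PV18}. The counterexample is built on the classical corner function $\operatorname{Im}z^\alpha$.

Section \ref{s2} contains notation and preliminary facts. In Section \ref{s3} we construct a Moreau--Yosida approximation whose parameter follows the critical radius. Section \ref{s4} contains the dimension-free estimates in $\R^n$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, and Theorem \ref{C} in Section \ref{s6}. Section \ref{s7} gives examples.

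\section{Notations and preliminaries}\label{s2}

We refer to \cite{Bog98} for Gaussian measures. The ball $B_H$ is compact in $X$. We fix an orthonormal basis $\{e_i\}$ of $H$ whose coordinate functionals $\hat e_i$ belong to $X^*$, and write $\partial_i$ for the derivative along $e_i$. The space $\fcon$ consists of the functions $\varphi(x_1^*,\dots,x_n^*)$ with $x_i^*\in X^*$ and $\varphi\in\con_b^\infty(\R^n)$. The gradient and Hessian along $H$ are $\nabla_H$ and $\nabla_H^2$, and $\HS$ is the space of Hilbert--Schmidt operators on $H$.

Assume Hypothesis \ref{hyp}. By the Hahn--Banach theorem and separability, there are continuous affine functions $\ell_i$ such that
\begin{equation}\label{sup}
U=\sup_{i\ge1}\ell_i.
\end{equation}
Since $e^{-\ell_1}$ has finite moments of all orders, $\nu$ is a finite measure.

The operators $\nabla_H$ and $(\nabla_H,\nabla_H^2)$, defined on $\fcon$, are closable in $L^q(X,\nu)$ for $1\le q<\infty$. To see this, disintegrate $\mu$ along the lines parallel to $e_i$. On each line, $e^{-U}$ is continuous and positive on an open interval, possibly empty, and vanishes almost everywhere outside it. Suppose that $\varphi_k\to0$ and $\partial_i\varphi_k\to F$ in $L^q(X,\nu)$. Along a subsequence, for almost every line, both limits hold in $L^1_{\rm loc}$ of that interval. Hence $F=0$. The same argument applies to $\partial_j\varphi_k$. As in \cite{CF16}, $W^{1,q}(X,\nu)$ and $W^{2,q}(X,\nu)$ are the domains of the closures. Existence and uniqueness of the weak solution follow from the Lax--Milgram theorem.

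\begin{lem}\label{rho}
Assume Hypothesis \ref{hyp}. Let $\Delta\ge0$, and in {\rm(ii)} and {\rm(iii)} let $U(x)<\infty$.
\begin{enumerate}
\item[(i)] $\rho$ is a Borel function, and $|\rho(x+h)-\rho(x)|\le|h|_H$ for $x\in X$, $h\in H$.
\item[(ii)] If $\ell\le U$ is continuous and affine and $\ell(x)\ge U(x)-\Delta$, then $\rho(x)|\nabla_H\ell|_H\le1+\Delta$.
\item[(iii)] If $0<r\le1$ and $U\le U(x)+\Delta$ on $x+rB_H$, then $\rho(x)\ge r/(1+2\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The supremum and the infimum of $U$ on $x+rB_H$ are lower semicontinuous in $x$, the latter by compactness. Moreover $x+h+(r-|h|_H)B_H\subseteq x+rB_H$ if $|h|_H\le r$. This gives (i). For (ii), if $0<r<\rho(x)$ then
\[U(x)+1\ge\sup_{x+rB_H}\ell\ge U(x)-\Delta+r|\nabla_H\ell|_H.\]
For (iii), let $0<\theta\le1$. Convexity gives $U\le U(x)+\theta\Delta$ on $x+\theta rB_H$. Since $U(x+h)+U(x-h)\ge2U(x)$, also $U\ge U(x)-\theta\Delta$ on that ball. Take $\theta=1/(1+2\Delta)$.
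\end{proof}

In $\R^n$ the standard Gaussian measure is $\gamma_n$, partial derivatives are $D_i$, and $\norm\cdot$ is the Hilbert--Schmidt norm of a matrix or a tensor. For a vector field $Y$ we put
\[\delta_\gamma Y=-\operatorname{div}Y+\gen{\xi,Y},\qquad dY=(D_jY_i-D_iY_j)_{i,j}.\]
The next inequality belongs to the Hodge theory of Wiener space \cite{Shi86}. We recall how it follows from Meyer's inequalities.

\begin{pro}\label{gaffney}
Let $1<N<\infty$. There is $C_N$, independent of $n$, such that
\[\norm{\nabla Y}_{L^N(\gamma_n)}\le C_N\big(\norm{\delta_\gamma Y}_{L^N(\gamma_n)}+\norm{dY}_{L^N(\gamma_n)}\big),\qquad Y\in W^{1,N}(\R^n,\gamma_n;\R^n).\]
\end{pro}

\begin{proof}
Let $\mathcal N=\delta_\gamma\nabla$ act componentwise. For $1<q<\infty$, the norms $\norm Y_{W^{1,q}}$ and $\norm{(1+\mathcal N)^{1/2}Y}_{L^q}$ are equivalent, and $\delta_\gamma:W^{1,q}\to L^q$ is bounded, with constants depending only on $q$ \cite[Sections 5.6--5.8]{Bog98}. For polynomial fields $Y$ and $\Xi$, integration by parts gives
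\[\int\gen{(1+\mathcal N)Y,\Xi}\,d\gamma_n=\int\Big(\delta_\gamma Y\,\delta_\gamma\Xi+\sum_{i,j}(D_jY_i-D_iY_j)D_j\Xi_i\Big)d\gamma_n.\]
Take the supremum over $\norm{(1+\mathcal N)^{1/2}\Xi}_{L^{N'}}\le1$, and conclude by density.
\end{proof}

We also use Ehrhard's inequality (\cite{Ehr83}; see \cite[Theorem 3.1]{Lat02} for Banach spaces). Let $\Phi$ be the standard normal distribution function. If $A,B\subseteq X$ are convex Borel sets of positive measure, $0<\theta<1$, and the Borel set $E$ contains $(1-\theta)A+\theta B$, then
\begin{equation}\label{ehr}
\Phi^{-1}(\mu(E))\ge(1-\theta)\Phi^{-1}(\mu(A))+\theta\,\Phi^{-1}(\mu(B)).
\end{equation}

\section{Moreau--Yosida approximations at the critical radius}\label{s3}

We call $U:\R^n\to\R$ \emph{regular} if it is convex and smooth and each of its derivatives of order at least $1$ is bounded. Its critical radius, defined with Euclidean balls, is then bounded away from zero. By Lemma \ref{rho}(ii) it satisfies $|\nabla U|\le1/\rho$. The Hessian of $U$ is not controlled by $\rho$, but this can be repaired by a bounded change of $U$.

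\begin{pro}\label{MY}
Let $U$ be regular, with critical radius $\rho$. There is a regular $\tl U$ such that
\[|U-\tl U|\le2,\qquad|\nabla\tl U|\le\frac8\rho,\qquad0\le\nabla^2\tl U\le\frac C{\rho^2}I,\]
where $C$ is an absolute constant.
\end{pro}

\begin{proof}
Let $\mathcal A_0$ be the set of affine functions $\ell\le U$ with $|\nabla\ell|\le1$. For $j\ge1$ let $\mathcal A_j$ be the set of those with $2^{j-1}<|\nabla\ell|\le2^j$. Since $U$ is Lipschitz, $J=\{j\mid\mathcal A_j\neq\emptyset\}$ is finite. For $j\in J$ the function $F_j=\sup\mathcal A_j$ is convex and $2^j$-Lipschitz, and $U=\max_jF_j$.

The Moreau--Yosida approximation $\inf_h\{F_j(\cdot+h)+4^j|h|^2/2\}$ is convex and $2^j$-Lipschitz, has a $4^j$-Lipschitz gradient, and lies between $F_j-1/2$ and $F_j$. Mollifying it at scale $2^{-j-1}$, we obtain a regular $G_j$ with
\[|G_j-F_j|\le1,\qquad|\nabla G_j|\le2^j,\qquad\nabla^2G_j\le4^jI.\]

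Fix a smooth $\zeta:\R\to\R$ with $\zeta=0$ on $(-\infty,0]$, $\zeta''>0$ on $(0,\infty)$ and $\zeta'(1)=1$. Define
\[\tl U(\xi)=\min_{s\in\R}\Big\{s+\sum_{j\in J}\zeta(G_j(\xi)-s)\Big\}.\]
The expression in braces is convex in $(\xi,s)$, so $\tl U$ is convex. The minimum is attained at the unique $s=s(\xi)$ such that
\begin{equation}\label{pi}
\sum_{j\in J}\zeta'(G_j(\xi)-s)=1.
\end{equation}
All the numbers $G_j(\xi)-s(\xi)$ are at most $1$, and the largest is bounded below by a positive constant depending only on the cardinality of $J$. Thus $\sum_j\zeta''(G_j-s)$ is bounded away from zero. By the implicit function theorem, $s$ and $\tl U$ are smooth with bounded derivatives of every positive order. Furthermore
\[\max_jG_j-1\le s\le\tl U\le\max_jG_j,\]
so $|U-\tl U|\le2$ and $s\ge U-2$.

Call $j$ active at $\xi$ if $G_j(\xi)>s(\xi)$. In that case $F_j(\xi)>U(\xi)-3$, so some $\ell\in\mathcal A_j$ satisfies $\ell(\xi)>U(\xi)-3$. Lemma \ref{rho}(ii) gives $2^j\le8/\rho(\xi)$ if $j\ge1$, and this bound is trivial for $j=0$.

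If we freeze $s=s(\xi)$ in the expression in braces, we get a smooth function that touches $\tl U$ from above at $\xi$. Therefore, at $\xi$,
\begin{align*}
\nabla\tl U&=\sum_j\zeta'(G_j-s)\nabla G_j,\\
\nabla^2\tl U&\le\sum_j\big(\zeta''(G_j-s)\nabla G_j\otimes\nabla G_j+\zeta'(G_j-s)\nabla^2G_j\big).
\end{align*}
Only active indices contribute. The gradient bound follows from \eqref{pi}. The Hessian bound follows by summing $4^j$ over $2^j\le8/\rho(\xi)$.
\end{proof}

\section{Finite dimensional results}\label{s4}

In this section $U$ is regular on $\R^n$, and
\[V=U+\frac{|\xi|^2}2,\qquad\nu=e^{-U}\gamma_n,\qquad\delta Y=-\operatorname{div}Y+\gen{\nabla V,Y},\qquad L=-\delta\nabla.\]
The operator $\delta$ is the adjoint of $\nabla$ in $L^2(\nu)$. All functions that we integrate by parts have polynomial growth, together with their derivatives, so there are no boundary terms.

We recall some standard facts. On $\con_b(\R^n)$, the operator $\lambda(\lambda-L)^{-1}$ is given by a Markov kernel. For $0<\alpha<1$ it maps $\con_b^\alpha$ into $\con_b^{2+\alpha}$ (\cite[Theorem 1]{LV98}, see also \cite[Proposition 4.1]{CF16}). Differentiating the equation, we see that it maps $\con_b^{k+\alpha}$ into $\con_b^{k+2+\alpha}$ for every $k$. Since $\nabla^2V\ge I$, the semigroup satisfies $|\nabla e^{sL}f|\le(e^{2s}-1)^{-1/2}\norm f_\infty$ \cite[Theorem 4.7.2]{BGL14}, and the integral of this factor over $(0,\infty)$ is $\pi/2$. Hence $u=(\lambda-L)^{-1}f$ satisfies
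\begin{equation}\label{infty}
\lambda\norm u_\infty\le\norm f_\infty,\qquad\norm{\nabla u}_\infty\le2\norm f_\infty,\qquad\norm{Lu}_\infty\le2\norm f_\infty.
\end{equation}
Bochner's formula reads
\begin{equation}\label{boch}
\Gamma(u):=\norm{\nabla^2u}^2+\gen{\nabla^2V\nabla u,\nabla u}=\tfrac12L|\nabla u|^2-\gen{\nabla u,\nabla Lu}.
\end{equation}
Integrating it gives
\begin{equation}\label{two}
\int\big(\norm{\nabla^2u}^2+|\nabla u|^2\big)d\nu\le\int\Gamma(u)\,d\nu=\int(Lu)^2d\nu\le\int(\lambda u-Lu)^2d\nu.
\end{equation}
For vector fields, $D_i\delta Y=\delta(D_iY)+(\nabla^2V\,Y)_i$, and therefore
\begin{equation}\label{div}
\int\gen{\nabla\delta Y,\Xi}\,d\nu=\int\Big(\sum_{i,j}D_iY_j\,D_j\Xi_i+\gen{\nabla^2V\,Y,\Xi}\Big)d\nu.
\end{equation}
Taking $\Xi=Y$ we get
\begin{equation}\label{div2}
\int(\delta Y)^2d\nu\le\int\big(\norm{\nabla Y}^2+\gen{\nabla^2V\,Y,Y}\big)d\nu.
\end{equation}

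A tilde denotes the corresponding objects for a second potential $\tl U$. The next lemma says that a bounded change of a convex potential changes the graph norm by a bounded factor, however large the gradient of the change may be.

\begin{lem}\label{comp}
If $U$ and $\tl U$ are regular and $|U-\tl U|\le2$, then
\[\norm{\tl Lu-Lu}_{L^2(\nu)}\le10\norm{Lu}_{L^2(\nu)},\qquad u\in\con_b^\infty(\R^n).\]
\end{lem}

\begin{proof}
Put $\psi=U-\tl U-2$, so that $-4\le\psi\le0$. Let $Z=\nabla u$, $g=Lu$ and $a=\tl Lu-Lu=\gen{\nabla\psi,Z}$. All integrals are taken with respect to $\nu$. We have
\[\int a^2=\int\psi\,\delta(aZ)=-\int\psi ag-\int\psi\gen{\nabla^2\psi\,Z,Z}-\frac14\int\gen{\nabla\psi^2,\nabla|Z|^2}.\]
Since $\tl U$ is convex, $\nabla^2\psi\le\nabla^2V$. The second term on the right is thus at most $4\int\Gamma(u)$. By \eqref{boch}, the third term equals
\[\frac12\int\psi^2\big(\Gamma(u)+\gen{Z,\nabla g}\big)=\frac12\int\psi^2\Gamma(u)-\frac12\int\psi^2g^2-\int\psi ag.\]
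Using \eqref{two} we find $\norm a_2^2\le12\norm g_2^2+8\norm a_2\norm g_2$, which implies the claim.
\end{proof}

We come to the main estimate.

\begin{pro}\label{key}
Let $N\ge6$ be an even integer. If $u\in\con_b^\infty(\R^n)$ satisfies $|\nabla u|\le2$ and $|Lu|\le2$, then
\[\int\rho^{N-2}\norm{\nabla^2u}^N\,d\nu\le C\int(Lu)^2\,d\nu,\]
where $C$ depends only on $N$.
\end{pro}

\begin{proof}
All constants depend only on $N$. Put $Z=\nabla u$ and $E=\int(Lu)^2d\nu$. We shall split $Z$ into its average $v$ at the critical scale and a remainder $Y$. Only the remainder will require Proposition \ref{gaffney}.

\emph{Step 1: change of potential.} Let $\tl U$ be given by Proposition \ref{MY}, so that $e^{-2}\nu\le\tl\nu\le e^2\nu$. The function $\rho$ is $1$-Lipschitz and bounded away from zero. Mollifying it we find $r\in\con_b^\infty(\R^n)$ with
\[\rho/2\le r\le\min\{1,2\rho\},\qquad|\nabla r|\le1.\]
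Set $\mm=r^{-2}\tl\nu$ and $\omega=r^{N-2}$. Then $|\nabla\omega|\le N\omega/r$, and for every function $F$
\[\int|rF|^2d\mm=\int|F|^2d\tl\nu,\qquad\int|rF|^Nd\mm=\int\omega|F|^Nd\tl\nu.\]
We also have $|\nabla U|+|\nabla\tl U|\le C/r$ and $0\le\nabla^2\tl V\le Cr^{-2}I$. In particular $|r\tl Lu|\le C$. Lemma \ref{comp} and \eqref{two} for $\tl U$ give
\begin{equation}\label{st1}
\int\big(\norm{\nabla Z}^2+\gen{\nabla^2\tl V\,Z,Z}\big)d\tl\nu=\int|r\tl Lu|^2d\mm\le CE,\qquad\int|r\tl Lu|^Nd\mm\le CE.
\end{equation}

\emph{Step 2: the splitting.} Let $\Lambda=\sup r^{-2}$, and let $\tl L$ act componentwise. The map
\[v\mapsto(\Lambda-\tl L)^{-1}\big((\Lambda-r^{-2})v+r^{-2}Z\big)\]
is a strict contraction, in the supremum norm, of the set of continuous fields with $|v|\le2$. Its fixed point $v$ is Lipschitz by \eqref{infty}, and then belongs to $\con_b^\infty$ by the Schauder estimates. With $Y=Z-v$ we have
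\begin{equation}\label{v}
-\tl Lv=r^{-2}Y,\qquad|v|\le2,\qquad|Y|\le4.
\end{equation}
Multiplying the equation by $Y$ and integrating, we get
\[\int|Y|^2d\mm+\frac12\int\norm{\nabla v}^2d\tl\nu\le\frac12\int\norm{\nabla Z}^2d\tl\nu\le CE.\]
Since $\gen{\nabla^2\tl V\,v,v}\le2\gen{\nabla^2\tl V\,Z,Z}+Cr^{-2}|Y|^2$, the $\tl\nu$-integral of this quantity is also at most $CE$. Put
\[\phi=\tl\delta v,\qquad\sigma=r\norm{\nabla v},\qquad\tau=r|\phi|.\]
By \eqref{div2} we conclude that
\begin{equation}\label{st2}
\int(|Y|^2+\sigma^2+\tau^2)\,d\mm\le CE.
\end{equation}
In the next two steps we use repeatedly that
\begin{equation}\label{young}
y^k\le\eps y^N+C_\eps y^2\qquad(y\ge0,\ 2\le k<N),
\end{equation}
and that $N-4\ge2$.

\emph{Step 3: $\int\sigma^Nd\mm\le CE$.} Let $\kappa=r^2\norm{\nabla^2v}$. Summing \eqref{boch} for $\tl U$ over the components of $v$ gives
\[\norm{\nabla^2v}^2\le\tfrac12\tl L\norm{\nabla v}^2-\sum_i\gen{\nabla v_i,\nabla\tl Lv_i}.\]
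Multiply by $F=\omega\norm{\nabla v}^{N-4}$ and integrate by parts:
\[\int F\norm{\nabla^2v}^2d\tl\nu\le\int\Big(-\frac12\gen{\nabla F,\nabla\norm{\nabla v}^2}+F|\tl Lv|^2+\sum_i\tl Lv_i\,\gen{\nabla F,\nabla v_i}\Big)d\tl\nu.\]
In the first term on the right, the part in which $\norm{\nabla v}^{N-4}$ is differentiated is non-positive, and we drop it. Using $|\tl Lv|\le4r^{-2}$ and $|\nabla\omega|\le N\omega/r$ we obtain
\[\int\sigma^{N-4}\kappa^2d\mm\le C\int\sigma^{N-4}(1+\sigma)(1+\kappa)\,d\mm.\]
Young's inequality then gives
\begin{equation}\label{st3}
\int\sigma^{N-4}\kappa^2d\mm\le C\int\sigma^{N-4}(1+\sigma^2)\,d\mm.
\end{equation}
On the other hand, since $|v|\le2$,
\[\int\sigma^Nd\mm=\sum_i\int v_i\,\tl\delta\big(\omega\norm{\nabla v}^{N-2}\nabla v_i\big)d\tl\nu\le C\int\sigma^{N-2}(1+\sigma+\kappa)\,d\mm.\]
We have $\sigma^{N-2}\kappa\le\eps\sigma^N+C_\eps\sigma^{N-4}\kappa^2$. Together with \eqref{st3} and \eqref{young}, this yields $\int\sigma^Nd\mm\le C\int\sigma^2d\mm\le CE$.

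\emph{Step 4: $\int\tau^Nd\mm\le CE$.} Let $\eta=r^2|\nabla\phi|$. Apply \eqref{div} for $\tl U$ to the fields $v$ and $\Xi=\omega\nabla\Psi$, where $\Psi=\phi^{N-3}/(N-3)$. We have
\begin{gather*}
D_j\Xi_i=D_i\Xi_j+D_j\omega\,D_i\Psi-D_i\omega\,D_j\Psi,\\
\int\sum_{i,j}D_iv_j\,D_i\Xi_j\,d\tl\nu=-\int\gen{\tl Lv,\Xi}\,d\tl\nu.
\end{gather*}
Consequently
\[\int\omega\phi^{N-4}|\nabla\phi|^2d\tl\nu\le\int\phi^{N-4}|\nabla\phi|\Big(\omega|\tl Lv|+\omega|\nabla^2\tl V\,v|+2|\nabla\omega|\,\norm{\nabla v}\Big)d\tl\nu.\]
Both $|\tl Lv|$ and $|\nabla^2\tl V\,v|$ are at most $Cr^{-2}$. So the right hand side is at most $C\int\tau^{N-4}\eta(1+\sigma)\,d\mm$, and
\[\int\tau^{N-4}\eta^2d\mm\le C\int\tau^{N-4}(1+\sigma^2)\,d\mm.\]
Moreover
\[\int\tau^Nd\mm=\int\gen{v,\nabla(\omega\phi^{N-1})}\,d\tl\nu\le C\int\tau^{N-2}(\tau+\eta)\,d\mm.\]
We combine these two inequalities as in Step 3, using also $\tau^{N-4}\sigma^2\le\eps\tau^N+C_\eps\sigma^{N/2}$. The result is
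\[\int\tau^Nd\mm\le C\int(\tau^2+\sigma^{N/2})\,d\mm\le CE,\]
by \eqref{st2} and Step 3.

\emph{Step 5: the remainder.} The function $\chi=(\omega e^{-\tl U})^{1/N}$ satisfies $|\nabla\chi|\le C\chi/r$, and $\delta_\gamma Y=\tl\delta Y-\gen{\nabla\tl U,Y}$. Proposition \ref{gaffney}, applied to $\chi Y$, therefore gives
\[\int\big(r\norm{\nabla Y}\big)^Nd\mm\le C\int\big(r|\tl\delta Y|+r\norm{dY}+|Y|\big)^Nd\mm.\]
Here $\tl\delta Y=-\tl Lu-\phi$. Also $dY=-dv$, because $Z$ is a gradient. Finally $|Y|^N\le C|Y|^2$ by \eqref{v}. By \eqref{st1}, \eqref{st2} and Steps 3 and 4, the right hand side is at most $CE$. Since $\nabla^2u=\nabla Y+\nabla v$, the proof is complete.
\end{proof}

To remove the weight we introduce $w(\xi)=\sup_{|h|\le1}1/\rho(\xi+h)\ge1$.

\begin{pro}\label{unw}
Let $s>0$ and $2<q<s+2$. If $u\in\con_b^\infty(\R^n)$ satisfies $|\nabla u|\le2$ and $|Lu|\le2$, then
\[\int\norm{\nabla^2u}^q\,d\nu\le C\int w^s\,d\nu,\]
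where $C$ depends only on $q$ and $s$.
\end{pro}

\begin{proof}
Put $F=\norm{\nabla^2u}$, and let $\eta\ge0$ be bounded and Lipschitz. Multiplying \eqref{boch} by $\eta^2$ and integrating by parts gives
\[\int\eta^2F^2d\nu\le\int\Big(2\eta|\nabla\eta|\,|\nabla u|\,(F+|Lu|)+\eta^2(Lu)^2\Big)d\nu.\]
Hence $\int\eta^2F^2d\nu\le C\int(\eta^2+|\nabla\eta|^2)\,d\nu$. For $j\ge0$ let $E_j=\{\rho\le2^{-j}\}$ and take $\eta=(1-\operatorname{dist}(\cdot,E_j))_+$. On the support of $\eta$ we have $w\ge2^j$. Thus $\int_{E_j}F^2d\nu\le C\nu(w\ge2^j)$. Multiplying by $2^{js}$ and summing, we get
\begin{equation}\label{loc}
\int\rho^{-s}F^2d\nu\le C\int w^sd\nu.
\end{equation}

Let $\theta=(q-2)/s<1$, and choose an even $N\ge6$ with $N-\theta(N-2)\ge q$. Where $F^{q-2}\le\rho^{-s}$ we have $F^q\le\rho^{-s}F^2$. Elsewhere $F\ge1$ and $\rho\ge F^{-\theta}$, so $F^q\le\rho^{N-2}F^N$. The claim follows from \eqref{loc} and Proposition \ref{key}, since $\int(Lu)^2d\nu\le4\int w^sd\nu$.
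\end{proof}

\section{Passing to infinite dimension}\label{s5}

\subsection{The general case}\label{gen}

Assume Hypothesis \ref{hyp}. Fix $\lambda>0$ and $f\in\fcon$ with $|f|\le1$, and let $u$ be the weak solution of \eqref{eq}.

For $m\ge1$ consider the finite dimensional subspace of $X^*$ spanned by the functionals that occur in $f$ and in the functions $\ell_1,\dots,\ell_m$ of \eqref{sup}. A basis of it, orthonormal in $L^2(X,\mu)$, defines a map $\Pi_m:X\to\R^n$. This map sends $\mu$ to $\gamma_n$ and $B_H$ onto the Euclidean unit ball. The function $\max_{i\le m}\ell_i$ is a Lipschitz convex function of $\Pi_m$. Mollifying and subtracting a small constant, we find a regular function of $\Pi_m$, denoted by $U_m$, such that
\[\max_{i\le m}\ell_i-\frac1m\le U_m\le\max_{i\le m}\ell_i.\]
Put $\nu_m=e^{-U_m}\mu$ and $\rho_m=\rho_{U_m}$. Then $U_m\to U$ pointwise and
\begin{equation}\label{dom}
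\ell_1-1\le U_m\le U,\qquad\nu\le\nu_m\le e^{1-\ell_1}\mu.
\end{equation}
By dominated convergence, $\nu_m\to\nu$ in total variation. If $0<r<\rho(x)$, then $U_m\le U(x)+1=U_m(x)+1+o(1)$ on $x+rB_H$. Lemma \ref{rho}(iii) gives
\begin{equation}\label{liminf}
\liminf_{m\to\infty}\rho_m\ge\rho/3.
\end{equation}

Let $u_m\in\fcon$ be the composition with $\Pi_m$ of the solution of the finite dimensional equation with potential $U_m$ and datum $f$. By Fubini's theorem it satisfies \eqref{weak} with $\nu_m$ in place of $\nu$. By \eqref{infty}, \eqref{two} and \eqref{dom},
\[\lambda|u_m|\le1,\qquad|\nabla_Hu_m|_H\le2,\qquad\int_X\big(\norm{\nabla_H^2u_m}_{\HS}^2+|\nabla_Hu_m|_H^2\big)d\nu\le\int_Xf^2d\nu_m.\]
So $\{u_m\}$ is bounded in $W^{2,2}(X,\nu)$. The uniform bounds on $u_m$ and $\nabla_Hu_m$, together with the convergence in total variation, show that every weak limit point satisfies \eqref{weak}. Therefore
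\begin{equation}\label{conv}
u_m\rightharpoonup u\quad\text{in }W^{2,2}(X,\nu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
From \eqref{conv} and the density of $\fcon$ in $L^2(X,\nu)$ we obtain, for every $f\in L^2(X,\nu)$, that $u\in W^{2,2}(X,\nu)$ and
\begin{equation}\label{L2}
\int_X\big(\norm{\nabla_H^2u}_{\HS}^2+|\nabla_Hu|_H^2\big)d\nu\le\int_Xf^2d\nu.
\end{equation}
Testing \eqref{weak} with $u$ also gives $\lambda\norm u_{L^2}\le\norm f_{L^2}$. This settles the case $p=2$.

Let again $f\in\fcon$ with $|f|\le1$, and let $N\ge6$ be even. By \eqref{infty}, \eqref{two} and Proposition \ref{key}, for $m\ge k$,
\[\int_X\Big(\inf_{j\ge k}\rho_j\Big)^{N-2}\norm{\nabla_H^2u_m}_{\HS}^N\,d\nu\le C_N\int_Xf^2d\nu_m.\]
Let $m\to\infty$, using weak lower semicontinuity, and then $k\to\infty$, using \eqref{liminf}. With a new constant $C_N$ we get
\begin{equation}\label{restr}
\lambda|u|\le1,\qquad|\nabla_Hu|_H\le2,\qquad\int_X\rho^{N-2}\norm{\nabla_H^2u}_{\HS}^N\,d\nu\le C_N\int_Xf^2d\nu.
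\end{equation}
Every measurable $f$ with $|f|\le1$ is an $L^2(X,\nu)$-limit of functions of $\fcon$ bounded by $1$. By \eqref{L2} and Fatou's lemma, \eqref{restr} holds for all such $f$. Inequality \eqref{A1} now follows from the Riesz--Thorin theorem.

To prove \eqref{A2} for $p>2$, fix an even $N\ge6$ with $N>p$. Consider the sublinear operator $Tf=\rho\norm{\nabla_H^2u}_{\HS}$, whose values we regard as functions on $\{\rho>0\}$ with the $\sigma$-finite measure $\rho^{-2}\nu$. By \eqref{L2} it is bounded from $L^2$ to $L^2$. Decompose $f$ according to the sets $A_k=\{2^{k-1}<|f|\le2^k\}$ and apply \eqref{restr} to each piece. This gives
\[\norm{Tf}_{L^N(\rho^{-2}\nu)}\le C\sum_{k\in\mathbb Z}2^k\nu(A_k)^{1/N}\le C\norm f_{L^{N,1}(X,\nu)}.\]
By the Marcinkiewicz theorem for Lorentz spaces \cite[Chapter V, Theorem 3.15]{SW71}, $T$ is bounded from $L^p(X,\nu)$ to $L^p(\rho^{-2}\nu)$, with a norm depending only on $p$. This is \eqref{A2}.
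\end{proof}

\subsection{The case of a continuous weight with a finite moment}

For a convex continuous $U:X\to\R$ and $r>0$, put $U^{[r]}(x)=\max_{x+rB_H}U$. This function is convex and lower semicontinuous, and it is finite because $B_H$ is compact. The finiteness of $U^{[r]}$ for large $r$ is what makes the next lemma work.

\begin{lem}\label{max}
If $\int_X|U|^td\mu<\infty$, then $\int_X|U^{[r]}|^sd\mu<\infty$ for all $r>0$ and $0<s<t$.
\end{lem}

\begin{proof}
Since $U^{[r]}\ge\ell_1$, only the upper tail matters. Fix $0<\theta<1$, and consider the closed convex sets
\[A=\{U\le K\},\qquad B=\{U^{[r/\theta]}\le K\}.\]
For $x\in A$, $y\in B$ and $h\in rB_H$, we have
\[U\big((1-\theta)x+\theta y+h\big)\le(1-\theta)U(x)+\theta U(y+h/\theta)\le K.\]
Thus $(1-\theta)A+\theta B\subseteq\{U^{[r]}\le K\}$. For large $K$ we have $\mu(B)\ge1/2$ and $\mu(A)\ge1-CK^{-t}$. So \eqref{ehr} yields
\[\Phi^{-1}\big(\mu(U^{[r]}\le K)\big)\ge(1-\theta)\Phi^{-1}(1-CK^{-t})=(1-\theta+o(1))\sqrt{2t\log K}.\]
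Hence $\mu(U^{[r]}>K)\le K^{-(1-\theta)^2t+o(1)}$ as $K\to\infty$. Choose $\theta$ with $(1-\theta)^2t>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We start with $p=\infty$. Let $2<q<t+2$ and choose $s$ with $q-2<s<t$. Let $f\in\fcon$ with $|f|\le1$, and keep the notation of Subsection \ref{gen}. For $h,k\in B_H$, \eqref{dom} gives
\[U_m(x+h+k)-U_m(x+h)\le U^{[2]}(x)-\ell_1(x)+1+|\nabla_H\ell_1|_H=:G(x).\]
By Lemma \ref{rho}(iii), $\sup_{h\in B_H}1/\rho_m(x+h)\le1+2G(x)$. Proposition \ref{unw} and \eqref{dom} imply
\[\int_X\norm{\nabla_H^2u_m}_{\HS}^q\,d\nu\le C\int_X(1+2G)^se^{1-\ell_1}d\mu.\]
The right hand side does not depend on $m$ or $f$. It is finite by Lemma \ref{max} and H\"older's inequality. By \eqref{conv} and reflexivity, $u\in W^{2,q}(X,\nu)$, with a norm bounded independently of $f$. The same weak compactness argument extends this bound to all measurable $f$ with $|f|\le1$.

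Now let $2<p<\infty$. The linear map $f\mapsto(u,\nabla_Hu,\nabla_H^2u)$ is bounded from $L^2$ to $L^2$, and from $L^\infty$ to $L^{q_1}$ for $2<q_1<t+2$. By the Riesz--Thorin theorem it is bounded from $L^p$ to $L^q$, where
\begin{equation}\label{RT}
\frac1q=\frac1p+\Big(1-\frac2p\Big)\frac1{q_1}.
\end{equation}
As $q_1\uparrow t+2$, this exponent increases to $q_*(p,t)$. Bounded functions are dense in $L^p(X,\nu)$ and their solutions lie in $W^{2,q}(X,\nu)$. Hence $u\in W^{2,q}(X,\nu)$ for every $f\in L^p(X,\nu)$. Smaller values of $q$ are covered because $\nu$ is finite.
\end{proof}

\section{Optimality of the exponents}\label{s6}

We first construct a planar potential with an almost flat corner, placed far in the tail of $\gamma_2$. We then add infinitely many such potentials in independent variables.

Fix $t>0$. For large $b$ put
\[\eps=b^{-2},\qquad\alpha=1+\eps,\qquad K=\exp\Big(\frac{b^2}{2t}-\sqrt b\Big).\]
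In this section constants may depend on $t,p,q,\lambda$, and in the last part of the proof on $\beta$. The notation $A\lesssim B$ means that $A\le Cb^CB$ for large $b$.

\begin{pro}\label{block}
For large $b$ there are a convex $CK$-Lipschitz function $U_b:\R^2\to[0,\infty)$ and a function $u_b\in\con_c^\infty(\R^2)$ with the following properties.
\begin{enumerate}
\item[(i)] $U_b=0$ outside $\Sigma_b=\{\xi_1+4\eps|\xi_2|\ge b-1/b\}$, and
\[\lim_{b\to\infty}\int(U_b^t+|\nabla U_b|^t)\,d\gamma_2=0.\]
\item[(ii)] Let $0<a\le1$ and $\lambda>0$, and put
\begin{gather*}
\nu_b=e^{a\xi_1-U_b}\gamma_2,\qquad M=e^{ab-b^2/2},\\
f_b=\lambda u_b-\Delta u_b+\gen{\nabla U_b+\xi-(a,0),\nabla u_b}.
\end{gather*}
For $1\le p,q<\infty$, uniformly in $a$,
\[\int|f_b|^pd\nu_b\lesssim M,\qquad\int\norm{\nabla^2u_b}^qd\nu_b\gtrsim K^{q-2}M.\]
\end{enumerate}
\end{pro}

\begin{proof}
Write $z=(b-\xi_1)+i\xi_2=|z|e^{i\vartheta}$. On the convex sector $S=\{z\neq0,\ |\vartheta|<\pi/(2\alpha)\}$ let $z^\alpha=P+iQ$ with $P,Q$ real, and let $g=P^{1/\alpha}$. Then $g=|z|k(\vartheta)$, where $k=(\cos\alpha\vartheta)^{1/\alpha}$ and
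\[k''+k=-\eps(\cos\alpha\vartheta)^{1/\alpha-2}\le0.\]
So $g$ is concave and $1$-homogeneous on $S$. Consider the compact set
\[D=\{z\in S\mid K^{-\alpha}\le P\le1/b,\ |Q|\le1/b\}.\]
On $D$ we have $1/K\le g\le|z|\le3/b$. The tangent function of $g$ at $z_0=|z_0|e^{i\vartheta_0}\in D$ is
\[g_{z_0}(z)=c(z_0)\operatorname{Re}(ze^{i\eps\vartheta_0}),\qquad c(z_0)=\Big(\frac{|z_0|}{g(z_0)}\Big)^\eps\in[1,K^\eps],\]
and $K^\eps\le e^{1/(2t)}$. Define on the whole plane
\[U_b=\Big(b^3-K\inf_{z_0\in D}g_{z_0}\Big)_+.\]
This function is convex and $CK$-Lipschitz. By the concavity of $g$, it equals $(b^3-Kg)_+$ on $D$.

If $U_b>0$, then $\operatorname{Re}(ze^{i\eps\vartheta_0})<b^3/K$ for some $|\vartheta_0|<\pi/2$. For large $b$ this forces $b-\xi_1<1/b+4\eps|\xi_2|$, so $\xi\in\Sigma_b$. The set $\Sigma_b$ is the union of two half-planes at distance $b-O(1/b)$ from the origin. Thus $\gamma_2(\Sigma_b)\le Ce^{-b^2/2}$. Since $U_b+|\nabla U_b|\le CK(b+|\xi|)$, we get
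\[\int(U_b^t+|\nabla U_b|^t)\,d\gamma_2\lesssim K^te^{-b^2/2}=e^{-t\sqrt b}.\]
This proves (i).

Fix smooth functions $\chi,\zeta,\psi$ on $\R$ as follows: $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$; $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[1,\infty)$; $\psi$ is supported in $(-1,1)$ and $\psi(y)=y$ for $|y|\le1/2$. Put
\[u_b=\chi(K^\alpha P)\,\zeta(bP)\,\psi(bQ)\]
on $S$, and $u_b=0$ elsewhere. This function is smooth and supported in $D$. On $D$ the density of $e^{a\xi_1}\gamma_2$ lies between $M/C$ and $CM$. The functions $P$ and $Q$ are harmonic, their gradients are orthogonal, and $|\nabla P|=|\nabla Q|\le2$ on $D$.

On the part of $D$ where $P\ge2K^{-\alpha}$, we have $|\nabla u_b|\le Cb$ and $|\Delta u_b|\le Cb^2$. There $\nabla U_b$ is parallel to $\nabla P$, and it vanishes unless $g\le b^3/K$. If $g\le b^3/K$, then $\zeta(bP)=1$ and $u_b$ depends only on $Q$. Hence $\gen{\nabla U_b,\nabla u_b}=0$ almost everywhere on this part of $D$, and $|f_b|\le Cb^2$ there. On the rest of $D$ we have $|f_b|\le CK^4$ and $U_b\ge b^3-2$. Therefore
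\[\int|f_b|^pd\nu_b\le C\big(b^{2p}+K^{4p}e^{-b^3}\big)M\lesssim M.\]

Finally consider the set $\{2b^3/K\le|z|\le3b^3/K,\ |\vartheta|\le\pi/4\}$. It is contained in $D$ and has area at least $K^{-2}$. On it $g>b^3/K$, so $U_b=0$ and $u_b=bQ$. Consequently
\[\norm{\nabla^2u_b}=\sqrt2\,b\,\alpha\,\eps\,|z|^{\eps-1}\gtrsim K\]
on this set, which gives the lower bound in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\xi^j=(\hat e_{2j-1},\hat e_{2j}):X\to\R^2$ and $n_j=1+\norm{\hat e_{2j-1}}_{X^*}+\norm{\hat e_{2j}}_{X^*}$. Put $a_j=2^{-j}/n_j$. Choose $b_j$ so large that Proposition \ref{block} applies and
\[b_j\ge10\,jn_j,\qquad a_jb_j\ge b_j^{3/4},\qquad\int(U_{b_j}^t+|\nabla U_{b_j}|^t)\,d\gamma_2\le2^{-jt}.\]
Define
\[U=\sum_{j\ge1}U_{b_j}\circ\xi^j-\sum_{j\ge1}a_j\hat e_{2j-1}.\]
The second series converges in $X^*$. On a bounded subset of $X$ only finitely many terms of the first series are non-zero, by Proposition \ref{block}(i). So $U$ is convex and continuous. The choice of $b_j$ gives $\int_X|U|^td\mu<\infty$, and $U\in W^{1,t}(X,\mu)$ if $t\ge1$.

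We write $\nu_j,K_j,M_j$ for the objects of Proposition \ref{block} with $a=a_j$ and $b=b_j$. In the decomposition $X=\operatorname{span}\{e_{2j-1},e_{2j}\}\oplus\ker\xi^j$, the measure $\nu$ is a product $\nu_j\otimes\nu_j'$. The masses of $\nu_j$, and hence those of $\nu_j'$, are bounded above and away from zero. By Fubini's theorem and an integration by parts in $\R^2$, the function $u_j=u_{b_j}\circ\xi^j$ is the weak solution of \eqref{eq} with the bounded datum $f_j=f_{b_j}\circ\xi^j$.

(i) Let $2<p<\infty$, $q=q_*(p,t)$ and $d=1/q-1/p>0$. A direct computation gives $1-2/q=td$. By Proposition \ref{block}(ii),
\[\frac{\norm{\nabla_H^2u_j}_{L^q(X,\nu;\HS)}}{\norm{f_j}_{L^p(X,\nu)}}\gtrsim K_j^{1-2/q}M_j^{d}=(K_j^tM_j)^d=\exp\Big(d\big(a_jb_j-t\sqrt{b_j}\big)\Big).\]
The right hand side grows faster than every power of $b_j$. So $f\mapsto\nabla_H^2u$ is not bounded from $L^p$ to $L^q$. It is continuous from $L^p$ to $L^2$ by \eqref{L2}. The closed graph theorem then shows that it does not map $L^p$ into $L^q$.

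If it mapped $L^\infty$ into $L^{t+2}$, it would do so boundedly. Then \eqref{RT} with $q_1=t+2$ would contradict what we have just proved. This covers $p=\infty$.

(ii) Since $\rho\le1$, we may assume $\beta\ge0$. Let
\[\Omega_j=\{x\in X\mid|\xi^i(x)|\le b_i/2\text{ for every }i\ne j\}.\]
This set does not depend on the variables $\xi^j$. It contains the unit ball of $X$, which has positive $\nu$-measure. Hence $\nu_j'(\Omega_j\cap\ker\xi^j)$ is bounded away from zero. On $\Omega_j+B_H$ all the functions $U_{b_i}\circ\xi^i$ with $i\neq j$ vanish. By Lemma \ref{rho}(iii), $\rho\ge1/(CK_j)$ on $\Omega_j$. Therefore
\[\int_X\rho^\beta\norm{\nabla_H^2u_j}_{\HS}^p\,d\nu\gtrsim K_j^{p-2-\beta}M_j\gtrsim K_j^{p-2-\beta}\int_X|f_j|^pd\nu.\]
Since $K_j$ grows faster than every power of $b_j$, the closed graph theorem gives the claim.
\end{proof}

\section{Examples}\label{s7}

In the first two examples we refer to the space $\con_0[0,1]$ of continuous paths starting from $0$, with the Wiener measure.

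\subsection{Lipschitz weights}

Let $U:X\to\R$ be convex and continuous, with $|U(x+h)-U(x)|\le K|h|_H$. Then $\rho\ge1/(1+2K)$, and Theorem \ref{A} gives
\[\norm{\nabla_H^2u}_{L^p(X,\nu;\HS)}\le C_p(1+K)^{1-2/p}\norm f_{L^p(X,\nu)},\qquad2\le p<\infty.\]
By Proposition \ref{block}, the exponent $1-2/p$ cannot be lowered. By Gaussian concentration $U$ has finite moments of all orders, so Theorem \ref{B} shows that bounded data have solutions in $W^{2,p}(X,\nu)$. By density, $u\in W^{2,p}(X,\nu)$ for every $f\in L^p(X,\nu)$. This applies with $K=2$ to the weight
\[U(x)=\max_{s\in[0,1]}x(s)+x(1),\qquad x\in\con_0[0,1],\]
for which $W^{2,2}$ regularity was obtained in \cite[Section 7.2]{CF16}.

\subsection{Rapidly growing weights}

Let $U(x)=\int_0^1\Psi(x(s))\,ds$ on $\con_0[0,1]$, where $\Psi:\R\to\R$ is convex and $|\Psi(y)|\le Ce^{\kappa y^2}$ for some $\kappa>0$. Then $U$ is convex and continuous. The reflection principle shows that $|U|^t$ is integrable for $t<1/(2\kappa)$. By Theorem \ref{B}, for $2<p<\infty$,
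\[f\in L^p(X,\nu)\quad\Longrightarrow\quad u\in W^{2,q}(X,\nu)\quad\text{for every }q<\frac{p(1+4\kappa)}{1+2\kappa p}.\]
The bound on the right exceeds $2$ however large $\kappa$ is. If $\Psi$ has polynomial or exponential growth, every $q<p$ is admissible.

\subsection{Convex sets}

Let $\Omega\subseteq X$ be closed and convex with $\mu(\Omega)>0$. Take $U=0$ on $\Omega$ and $U=+\infty$ elsewhere. Then \eqref{weak} is the Neumann problem for the Ornstein--Uhlenbeck operator in $\Omega$. On $\Omega$ we have $\rho=\min\{1,d_\Omega\}$, where $d_\Omega(x)=\inf\{|h|_H\mid h\in H,\ x+h\notin\Omega\}$. Theorem \ref{A} gives
\[\int_\Omega\min\{1,d_\Omega\}^{p-2}\norm{\nabla_H^2u}_{\HS}^p\,d\mu\le C_p\int_\Omega|f|^p\,d\mu,\qquad2\le p<\infty.\]
No regularity of the boundary is required, and the constant does not depend on $\Omega$, $X$ or $\lambda$.

\end{document}
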